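\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Sig}{\dot{\Sigma}^{r,q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\supess}{ess\,sup}

\title[An energy proof of well-posedness]{An energy proof of well-posedness for degenerate parabolic equations with unbounded lower-order terms}
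\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Baadi's well-posedness theorem for second-order parabolic equations with an $A_2$ degeneracy and lower-order coefficients in critical mixed Lebesgue spaces. We recover existence, uniqueness in the original class, the energy equalities, and the representation by a unique fundamental solution. The argument combines Galerkin's method with two facts proved here directly: a weighted Gagliardo--Nirenberg inequality and a version of Lions' continuity lemma on half-lines. It uses no heat kernel bounds, fractional time derivatives or abstract distribution spaces. It also shows that the lower-order coefficients need to be small only at one endpoint.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{equation}\label{eq:CP}
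\begin{cases}
\partial_t u+\cB u=f & \text{in } \cD'((0,\infty)\times\R^n),\\
u(t)\to\psi & \text{in } \cD'(\R^n) \text{ as } t\to0^+,
\end{cases}
\end{equation}
for the degenerate operator
\[
\cB u=-\omega^{-1}\mathrm{div}_x(A\nabla_x u)-\omega^{-1}\mathrm{div}_x(\omega\,a u)+b\cdot\nabla_x u+cu .
\]
Here $\omega=\omega(x)$ is a Muckenhoupt $A_2$ weight. The coefficients $A,a,b,c$ are complex measurable functions on $\R^{1+n}$, and the last three may be unbounded.

For $\omega=1$, the classical references are Lions \cite{Lions}, Ladyzhenskaya, Solonnikov and Ural'tseva \cite{LSU}, and Aronson \cite{Aronson}. They work with solutions in an energy class. Auscher and Egert \cite{AE} later developed a theory in which no bound in $L^\infty_tL^2_x$ is assumed beforehand.

For $A_2$ weights and $a=b=c=0$, fundamental solutions were constructed by Cruz-Uribe and Rios \cite{CR}, by Ataei and Nystr\"om \cite{AN}, and, for complex coefficients, by Baadi \cite{B1}. Critical lower-order terms were then treated by Baadi in \cite{B}. His proof follows the plan of \cite{AE}. It inverts $\partial_t+\cB$ on a space of functions with half a time derivative on $\R$, using an idea of Kaplan \cite{Kaplan}. It then proves causality, extends the inverse to $L^1$ and Dirac sources, and restricts to the half-line. Two further papers supply its tools: the operator-adapted distribution theory of \cite{AB1}, and the Hardy--Littlewood--Sobolev inequalities of \cite{AB2}, which rest on Gaussian bounds for the degenerate heat kernel. We show that the main theorem of \cite{B} can be reached without any of these steps.

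\medskip

The setting is that of \cite{B}. Let $n\ge1$ and $r,q\in[2,\infty)$ satisfy
\[
\frac1r+\frac n{2q}=\frac n4,\qquad\text{and let}\quad \omega\in A_2(\R^n)\cap RH_{q/2}(\R^n).
\]
Then $q>2$. We put
\[
\theta:=\frac2r=n\Big(\frac12-\frac1q\Big)\in(0,1],\qquad p:=\frac{2q}{q-2},\qquad m:=\frac{2r}{r-2}\in(2,\infty],
\]
and $\mathrm{d}\omega:=\omega\dd x$, $\mathrm{d}\sigma:=\omega^{q/2}\dd x$. Let $H:=L^2_\omega(\R^n)$, with norm $\|\cdot\|$ and inner product $\ip{\cdot}{\cdot}$, and let $V:=H^1_\omega(\R^n)=\{v\in H:\nabla v\in H^n\}$. We assume that $M:=\|\omega^{-1}A\|_{L^\infty}<\infty$ and that, for some $\nu>0$,
\begin{equation}\label{eq:Garding}
\re\ip{\omega^{-1}A(t)\nabla v}{\nabla v}\ge\nu\|\nabla v\|^2\qquad(t\in\R,\ v\in V).
\end{equation}
The lower-order terms are measured by
\[
P_{r,q}:=\|a\|_{L^m(\R;L^p)}+\|b\|_{L^m(\R;L^p)}+\|c\|_{L^{m/2}(\R;L^{p/2})},
\]
where the norms are unweighted. The form associated with $\cB$ is
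\[
B_t(v,w):=\ip{\omega^{-1}A(t)\nabla v+a(t)v}{\nabla w}+\ip{b(t)\cdot\nabla v+c(t)v}{w}.
\]
On an open interval $I$, solutions are sought in
\[
\Sig(I):=\big\{u\in L^1_\loc(I;H):\ u\in L^r(I;L^q_\sigma),\ \nabla u\in L^2(I;H)\big\}.
\]
Finally, $-\Delta_\omega$ is the self-adjoint operator on $H$ given by the form $\ip{\nabla v}{\nabla w}$ on $V$, and $S:=(-\Delta_\omega)^{1/2}$. Solutions and fundamental solutions are defined in Definitions \ref{def:sol} and \ref{def:FS}.

\begin{thm}\label{thm:main}
There is $\varepsilon_0=\varepsilon_0(\nu,[\omega]_{A_2},[\omega]_{RH_{q/2}},n,q)\in(0,1]$ with the following property. Suppose that $P_{r,q}\le\varepsilon_0$, or that $r>2$ and $P_{r,q}<\infty$. Let $\rho\in[2,\infty]$, $\beta=2/\rho$, $h\in L^{\rho'}((0,\infty);H)$ and $\psi\in H$.
\begin{enumerate}
\item Problem \eqref{eq:CP} with $f=S^\beta h$ has exactly one solution $u\in\Sig((0,\infty))$. It belongs to $C_0([0,\infty);H)$, and $u(0)=\psi$. The function $\|u(\cdot)\|^2$ is absolutely continuous on $[0,\infty)$, with
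\[
\|u(t)\|^2-\|u(s)\|^2=2\re\int_s^t\big(\ip{h}{S^\beta u}-B_\tau(u,u)\big)\dd\tau\qquad(0\le s\le t).
\]
Moreover,
\[
\sup_{t\ge0}\|u(t)\|+\|\nabla u\|_{L^2((0,\infty);H)}\le C\big(\|h\|_{L^{\rho'}((0,\infty);H)}+\|\psi\|\big),
\]
where $C$ depends only on $\nu$, $[\omega]_{A_2}$, $[\omega]_{RH_{q/2}}$, $n$, $q$ and $\max(1,P_{r,q})$.
\item The operator $\partial_t+\cB$ has a unique fundamental solution $\Gamma$, and for every $t\ge0$,
\[
u(t)=\Gamma(t,0)\psi+\int_0^t\Gamma(t,\tau)S^\beta h(\tau)\dd\tau .
\]
The integral is understood weakly: its inner product with $\tilde\psi\in H$ is the absolutely convergent integral $\int_0^t\ip{h(\tau)}{S^\beta\Gamma(t,\tau)^\star\tilde\psi}\dd\tau$. For $\rho=\infty$, it is a Bochner integral in $H$.
\end{enumerate}
\end{thm}

The case $P_{r,q}\le\varepsilon_0$ is the theorem stated in the introduction of \cite{B}. That smallness can be dropped for $r>2$ is known on bounded time intervals; see \cite[Ch.~III]{LSU} for $\omega=1$ and \cite[Section 5]{B} in general. Here it holds on the whole half-line. We do not discuss the further results of \cite{B}: the variant that takes invertibility on the half-derivative space and causality as hypotheses, Lorentz coefficients, and kernel bounds.

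The proof rests on one observation. For $u\in\Sig$, both the source $S^\beta h$ and the term $\cB u$ act on a test function $v$ with a bound
\[
f_0(t)\|v\|+f_1(t)\|\nabla v\|,\qquad f_0\in L^1,\quad f_1\in L^2 .
\]
Thus $\partial_tu$ has such a bound too. Cutting off the spectrum of $S$ and integrating from $t=\infty$ then shows that $u$ is bounded and continuous in $H$, without any reference to the initial condition. This places every solution in the energy class, where the classical method applies to all $\rho$ at once. The only estimate needed on the weight is a Gagliardo--Nirenberg inequality, which involves no fractional power of $-\Delta_\omega$.

The individual devices are not new. The Gagliardo--Nirenberg inequality can be deduced from \cite{MW} or from \cite{AB2}. Our direct proof combines Hedberg's splitting \cite{Hedberg}, reverse doubling as in Sawyer and Wheeden \cite{SW}, and Maz'ya's truncation \cite{Mazya}, which was used for these weights in \cite{LMPT}. Lemma \ref{lem:Young} and Proposition \ref{prop:Lions} are versions of results in \cite{AB1}, where the latter is obtained by solving an abstract heat equation on $\R$. Regularizing by functions of a self-adjoint operator is a known route to energy identities; see \cite{Krylov,BGV}. Galerkin's method and the construction of Green operators are used as in \cite{Lions,LSU}, and the duality with the backward problem as in \cite{AE,AB1}. What we contribute is the short route through these ideas.

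\subsubsection*{\textbf{Notation}}
We write $\nabla=\nabla_x$, and we use the same symbols for norms of scalar and vector functions. The norm of $L^q_\sigma$ is $\|\cdot\|_{q,\sigma}$. The space $C_0$ consists of continuous functions tending to zero at infinity. The anti-dual of $V$ is $V^\star$, so that $V\subset H\subset V^\star$, and $\ip{\cdot}{\cdot}$ also denotes the anti-duality bracket. A cube $Q$ has sides parallel to the axes and side length $\ell(Q)$.

\section{Preliminaries and parabolic tools}

\subsection{Weights and function spaces}

The constants of the weight are
\[
[\omega]_{A_2}:=\sup_Q\fint_Q\omega\dd x\,\fint_Q\omega^{-1}\dd x,\qquad
[\omega]_{RH_{q/2}}:=\sup_Q\Big(\fint_Q\omega^{q/2}\dd x\Big)^{2/q}\Big(\fint_Q\omega\dd x\Big)^{-1}.
\]
We set $K:=([\omega]_{A_2}[\omega]_{RH_{q/2}})^{1/2}\ge1$. The only fact about weighted spaces that we quote is that $V$ is a separable Hilbert space in which $\cD(\R^n)$ is dense \cite[Theorem 2.5]{Kil}.

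By construction, $D(S)=V$ and $\|Sv\|=\|\nabla v\|$. The spectral theorem and H\"older's inequality give
\begin{equation}\label{eq:moment}
\|S^\beta v\|\le\|v\|^{1-\beta}\|\nabla v\|^\beta\qquad(v\in V,\ 0\le\beta\le1).
\end{equation}
For $h\in H$, we define $S^\beta h\in V^\star$ by $\ip{S^\beta h}{v}:=\ip{h}{S^\beta v}$.

\subsection{A weighted Gagliardo--Nirenberg inequality}

\begin{lem}\label{lem:GN}
There is $C_0=C_0(K,n,q)$ such that $\|v\|_{q,\sigma}\le C_0\|v\|^{1-\theta}\|\nabla v\|^\theta$ for all $v\in V$.
\end{lem}

\begin{proof}
\textit{Step 1: Cubes.} The Cauchy--Schwarz inequality and the two conditions on $\omega$ give
\begin{equation}\label{eq:cube}
\sigma(Q)^{1/q}\fint_Q|g|\dd x\le\sigma(Q)^{1/q}\,\frac{\big(\int_Q\omega^{-1}\dd x\big)^{1/2}}{|Q|}\,\|g\|_{L^2_\omega(Q)}\le K\ell(Q)^{-\theta}\|g\|_{L^2_\omega(Q)}.
\end{equation}
Let $Q'$ be a dyadic child of $Q$, and take $g=\mathbf 1_E$ with $E=Q\setminus Q'$. We have $|E|\ge|Q|/2$, and $\omega(E)^{1/2}\le\sigma(E)^{1/q}\ell(Q)^\theta$ by H\"older's inequality. Hence $\sigma(Q)\le(2K)^q\sigma(E)$, that is,
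\begin{equation}\label{eq:RD}
\sigma(Q')\le\delta\,\sigma(Q),\qquad\delta:=1-(2K)^{-q}<1 .
\end{equation}

\textit{Step 2: A weak-type bound.} Fix $R>0$. For a compactly supported Lipschitz function $v$, set
\[
\mu(E):=\int_E\big(R^{-2\theta}|v|^2+R^{2-2\theta}|\nabla v|^2\big)\dd\omega,\qquad\cE(v):=\mu(\R^n).
\]
We claim that, with $C=C(K,n,q)$,
\begin{equation}\label{eq:weak}
\lambda^q\,\sigma(\{|v|>\lambda\})\le C\cE(v)^{q/2}\qquad(\lambda>0).
\end{equation}
We may assume that $v\ne0$. Tile $\R^n$ by half-open cubes of side $R$, and consider these cubes together with all their dyadic descendants. Let $Q_0\supset Q_1\supset\cdots$ be those containing a point $x$. The Lebesgue averages of $v$ on $Q_j$ tend to $v(x)$. Telescoping them, we obtain from the unweighted $L^1$ Poincar\'e inequality, \eqref{eq:cube} and $\theta\le1$ that
\[
|v(x)|\le\fint_{Q_0}|v|+C\sum_{j\ge0}\ell(Q_j)\fint_{Q_j}|\nabla v|\le C\sum_{j\ge0}\sigma(Q_j)^{-1/q}\mu(Q_j)^{1/2}.
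\]
Given $\eta>0$, let $\Omega$ be the union of those cubes of our family for which $\eta\,\mu(Q)>\cE(v)\sigma(Q)$. Summing over the maximal ones gives $\sigma(\Omega)\le\eta$. If $x\notin\Omega$ and $y_j:=\sigma(Q_j)/\eta$, then $\mu(Q_j)\le\cE(v)\min(1,y_j)$. Therefore
\[
|v(x)|\le C\cE(v)^{1/2}\eta^{-1/q}\sum_{j\ge0}\min\big(y_j^{-1/q},\,y_j^{1/2-1/q}\big)\le C'\cE(v)^{1/2}\eta^{-1/q}.
\]
Indeed, $q>2$ and $y_{j+1}\le\delta y_j$ by \eqref{eq:RD}, so the sums over $y_j\ge1$ and over $y_j<1$ are both dominated by geometric series. Choosing $\eta$ so that the last bound equals $\lambda$ proves \eqref{eq:weak}.

\textit{Step 3: Truncation.} Let $0\ne v\in\cD(\R^n)$ and $v_k:=\min((|v|-2^k)_+,2^k)$ for $k\in\mathbb Z$. Then $\sum_kv_k=|v|$, and $|\nabla v_k|\le|\nabla v|\mathbf 1_{\{2^k<|v|<2^{k+1}\}}$ almost everywhere. Thus $\sum_k\cE(v_k)\le\cE(v)$. Since $v_k>2^{k-1}$ wherever $|v|>2^{k+1}$, \eqref{eq:weak} yields
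\[
\|v\|_{q,\sigma}^q\le\sum_k2^{(k+2)q}\sigma(\{|v|>2^{k+1}\})\le C\sum_k\cE(v_k)^{q/2}\le C\cE(v)^{q/2}.
\]
The choice $R=\|v\|/\|\nabla v\|$ gives $\cE(v)=2\|v\|^{2-2\theta}\|\nabla v\|^{2\theta}$. Density and Fatou's lemma extend the inequality to $V$.
\end{proof}

In particular, $S$ is injective. Also, since $r\theta=2$, the energy norm
\[
N_I(u):=\supess_{t\in I}\|u(t)\|+\|\nabla u\|_{L^2(I;H)}
\]
satisfies
\begin{equation}\label{eq:embed}
\|u\|_{L^r(I;L^q_\sigma)}\le C_0N_I(u).
\end{equation}

\subsection{Source terms}

\begin{defn}
The space $\cF(I)$ consists of the measurable $f:I\to V^\star$ for which there are nonnegative $f_0\in L^1(I)$ and $f_1\in L^2(I)$ with
\begin{equation}\label{eq:F}
|\ip{f(t)}{v}|\le f_0(t)\|v\|+f_1(t)\|\nabla v\|\qquad\text{for a.e. $t\in I$ and all $v\in V$.}
\end{equation}
We let $\|f\|_{\cF(I)}$ be the infimum of $\|f_0\|_{L^1}+\|f_1\|_{L^2}$.
\end{defn}

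As $V$ is separable, measurability just means that each $\ip{f(\cdot)}{v}$ is measurable. Such an $f$ is integrable in $V^\star$ on bounded subintervals of $I$, and
\begin{equation}\label{eq:pairing}
\int_I|\ip{f(t)}{u(t)}|\dd t\le\|f\|_{\cF(I)}N_I(u).
\end{equation}

\begin{lem}\label{lem:Young}
Let $\rho\in[2,\infty]$ and $\beta=2/\rho$. Suppose that $f:I\to V^\star$ is measurable and that $|\ip{f(t)}{v}|\le g(t)\|v\|^{1-\beta}\|\nabla v\|^\beta$ with $g\in L^{\rho'}(I)$. Then $\|f\|_{\cF(I)}\le\|g\|_{L^{\rho'}}$. In particular, $\|S^\beta h\|_{\cF(I)}\le\|h\|_{L^{\rho'}(I;H)}$.
\end{lem}

\begin{proof}
We may assume that $\|g\|_{L^{\rho'}}=1$. Since $\rho'(1-\beta/2)=1$,
\[
g\,\|v\|^{1-\beta}\|\nabla v\|^\beta=\big(g^{\rho'}\|v\|\big)^{1-\beta}\big(g^{\rho'/2}\|\nabla v\|\big)^\beta\le(1-\beta)g^{\rho'}\|v\|+\beta g^{\rho'/2}\|\nabla v\| .
\]
This is \eqref{eq:F} with $\|f_0\|_{L^1}+\|f_1\|_{L^2}=1$. The last assertion follows from \eqref{eq:moment}.
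\end{proof}

\subsection{Continuity in time and integral identities}

Let
\[
\cW(I):=\big\{u\in L^1_\loc(I;V):\ \nabla u\in L^2(I;H),\ \partial_tu\in\cF(I)\big\},
\]
where $\partial_t$ is taken in the sense of $V^\star$-valued distributions.

\begin{prop}\label{prop:Lions}
Let $I$ and $J$ be open half-lines.
\begin{enumerate}
\item Every $u\in\cW(I)$ has a representative in $C_0(\overline I;H)$.
\item If $u\in\cW(I)$, $v\in\cW(J)$ and $[s,t]\subset\overline I\cap\overline J$, then
\begin{equation}\label{eq:product}
\ip{u(t)}{v(t)}-\ip{u(s)}{v(s)}=\int_s^t\big(\ip{\partial_\tau u}{v}+\overline{\ip{\partial_\tau v}{u}}\big)\dd\tau .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
For (1), we may take $I=(0,\infty)$. Let $f=\partial_tu$ satisfy \eqref{eq:F}. The spectral projections $\Pi_k:=\mathbf 1_{[1/k,k]}(S)$ are bounded from $H$ to $V$, and hence, by duality, from $V^\star$ to $H$. Since $S$ is injective, $\Pi_k\to\mathrm{Id}$ strongly on $V$.

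Let $\Pi$ be either $\Pi_k$ or $\Pi_k-\Pi_j$ with $j<k$, and put $w:=\Pi u$. Then $\|\nabla w\|\le\|\nabla u\|$. Also $\|w\|\le k\|\nabla u\|$, so $w\in L^2(I;H)$. On each $[0,T]$, the derivative $\partial_tw=\Pi f$ is integrable in $H$. Thus $w$ is absolutely continuous there, and as $\Pi w=w$,
\begin{equation}\label{eq:w}
\|w(t)\|^2=\|w(T)\|^2-2\re\int_t^T\ip{f}{w}\dd\tau\qquad(0\le t\le T).
\end{equation}
The finite number $\Lambda:=\max_{[0,T]}\|w\|$ therefore satisfies
\[
\Lambda^2\le\|w(T)\|^2+2\Lambda\|f_0\|_{L^1}+2\|f_1\|_{L^2}\|\nabla u\|_{L^2(I;H)}.
\]
Because $w\in L^2(I;H)$, we can let $T\to\infty$ along a sequence on which $w(T)\to0$. This bounds $\sup_I\|w\|$ independently of $\Pi$. Taking $\Pi=\Pi_k$ and $k\to\infty$, we get $u\in L^\infty(I;H)$.

Now $|\ip{f}{w}|\le f_0\|u\|+f_1\|\nabla u\|$, and the right-hand side is integrable on $I$. Along the same sequence, \eqref{eq:w} becomes
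\[
\|w(t)\|^2=-2\re\int_t^\infty\ip{f}{w}\dd\tau .
\]
For $\Pi=\Pi_k$, this shows that $\Pi_ku\in C_0(\overline I;H)$. For $\Pi=\Pi_k-\Pi_j$, dominated convergence shows that $(\Pi_ku)$ is a Cauchy sequence in that space. Its limit equals $u$ almost everywhere, which proves (1).

For (2), the identity holds for the absolutely continuous functions $\Pi_ku$ and $\Pi_kv$, with integrand $\ip{\partial_\tau u}{\Pi_kv}+\overline{\ip{\partial_\tau v}{\Pi_ku}}$. By (1) and \eqref{eq:F}, dominated convergence applies as $k\to\infty$.
\end{proof}

\section{Well-posedness and representation}

From now on, $P_{r,q}<\infty$.

\subsection{The degenerate parabolic operator}

Set
\[
\gamma(t):=\|a(t)\|_{L^p}+\|b(t)\|_{L^p}+\|c(t)\|_{L^{p/2}}^{1/2},\qquad\text{so that}\quad\|\gamma\|_{L^m(\R)}\le P_{r,q}+P_{r,q}^{1/2}.
\]
We attach a factor $\omega^{1/2}$ to each of $v$ and $w$, and use H\"older's inequality with $\frac1p+\frac1q=\frac12$. For almost every $t$ and all $v,w\in V$, this gives
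\begin{equation}\label{eq:lot}
\big|B_t(v,w)-\ip{\omega^{-1}A\nabla v}{\nabla w}\big|\le\gamma\|v\|_{q,\sigma}\|\nabla w\|+\gamma\|\nabla v\|\|w\|_{q,\sigma}+\gamma^2\|v\|_{q,\sigma}\|w\|_{q,\sigma}.
\end{equation}
Any $u\in\Sig(I)$ lies in $L^1_\loc(I;V)$. By \eqref{eq:lot} and Lemma \ref{lem:GN}, the formula $\ip{\cB u(t)}{w}:=B_t(u(t),w)$ defines a measurable $V^\star$-valued function.

\begin{lem}\label{lem:B}
\begin{enumerate}
\item If $u\in\Sig(I)$, then $\cB u\in\cF(I)$.
\item For a suitable $\varepsilon_0$, the hypotheses of Theorem \ref{thm:main} imply that
\begin{equation}\label{eq:lower}
\re B_t(v,v)\ge\frac\nu2\|\nabla v\|^2-\kappa(t)\|v\|^2\qquad\text{for a.e. $t$ and all $v\in V$,}
\end{equation}
where $\kappa\ge0$ and $\|\kappa\|_{L^1(\R)}\le C(\nu,K,n,q,\max(1,P_{r,q}))$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\frac1m+\frac1r=\frac12$, the function $g:=\|\nabla u\|+\gamma\|u\|_{q,\sigma}$ is in $L^2(I)$, and $\gamma g\in L^{r'}(I)$. By \eqref{eq:lot} and Lemma \ref{lem:GN},
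\[
|B_t(u,w)|\le(M+1)g\,\|\nabla w\|+C_0\gamma g\,\|w\|^{1-\theta}\|\nabla w\|^\theta .
\]
The inequality in the proof of Lemma \ref{lem:Young}, with $\rho=r$, puts the last term in the form \eqref{eq:F}.

(2) Let $C_1:=(1+4/\nu)C_0^2$. By \eqref{eq:Garding}, \eqref{eq:lot} and Lemma \ref{lem:GN},
\[
\re B_t(v,v)\ge\frac{3\nu}4\|\nabla v\|^2-\Big(1+\frac4\nu\Big)\gamma^2\|v\|_{q,\sigma}^2\ge\frac{3\nu}4\|\nabla v\|^2-C_1\gamma^2\|v\|^{2-2\theta}\|\nabla v\|^{2\theta}.
\]
If $r>2$, then $\theta<1$ and $2/(1-\theta)=m$. Young's inequality gives \eqref{eq:lower} with $\kappa=C(\nu,C_1,\theta)\gamma^m$, and we may take $\varepsilon_0=1$. If $r=2$, then $\theta=1$ and $m=\infty$. For $\varepsilon_0:=\min(1,\nu/(16C_1))$, we have $C_1\gamma^2\le4C_1\varepsilon_0\le\nu/4$, so \eqref{eq:lower} holds with $\kappa=0$.
\end{proof}

\begin{defn}\label{def:sol}
Let $f\in\cF(I)$. As in \cite{B}, a function $u\in\Sig(I)$ solves $\partial_tu+\cB u=f$ in $\cD'(I\times\R^n)$ if
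\[
\int_I\big(-\ip{u}{\partial_t\varphi}+B_t(u,\varphi)\big)\dd t=\int_I\ip{f}{\varphi}\dd t\qquad\text{for all }\varphi\in\cD(I\times\R^n).
\]
If $I=(s,\infty)$, it has initial value $\psi$ if $\ip{u(t)}{\phi}\to\ip{\psi}{\phi}$ as $t\to s^+$ for all $\phi\in\cD(\R^n)$.
\end{defn}

This equation is equivalent to $\partial_tu=f-\cB u$ in the sense of $V^\star$-valued distributions. In one direction, take $\varphi=\chi(t)\phi(x)$ and use the density of $\cD(\R^n)$ in $V$. In the other, $u$ is locally absolutely continuous in $V^\star$ and $\varphi\in C^1_c(I;V)$, so we can integrate by parts.

For the rest of the paper, we assume the hypotheses of Theorem \ref{thm:main}.

\subsection{Existence and uniqueness}

\begin{prop}\label{prop:CP}
Let $I=(s,\infty)$, $f\in\cF(I)$ and $\psi\in H$. The equation $\partial_tu+\cB u=f$ has exactly one solution $u\in\Sig(I)$ with initial value $\psi$. It belongs to $\cW(I)\subset C_0(\overline I;H)$, and for all $t\ge s$,
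\begin{equation}\label{eq:energy}
\|u(t)\|^2=\|u(s)\|^2+2\re\int_s^t\big(\ip{f}{u}-B_\tau(u,u)\big)\dd\tau,
\end{equation}
with integrand in $L^1(I)$. Moreover, $u(s)=\psi$, and with $C$ as in Theorem \ref{thm:main},
\begin{equation}\label{eq:apriori}
N_I(u)\le C\big(\|u(s)\|+\|f\|_{\cF(I)}\big).
\end{equation}
\end{prop}

\begin{proof}
\textit{Step 1: Regularity.} Let $u\in\Sig(I)$ solve the equation. By Lemma \ref{lem:B}, $\partial_tu=f-\cB u\in\cF(I)$, so $u\in\cW(I)$. Proposition \ref{prop:Lions} gives $u\in C_0(\overline I;H)$ and \eqref{eq:energy}, whose integrand is in $L^1(I)$ by \eqref{eq:pairing}. The initial condition now just says that $u(s)=\psi$.

\textit{Step 2: The estimate and uniqueness.} Suppose that $u\in C(\overline I;H)$ satisfies \eqref{eq:energy} and that $N_T:=N_{(s,T)}(u)$ is finite for all $T>s$. Put $y(t):=\|u(t)\|^2+\nu\int_s^t\|\nabla u\|^2\dd\tau$. By \eqref{eq:lower} and \eqref{eq:pairing},
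\[
y(t)\le\|u(s)\|^2+2\|f\|_{\cF(I)}N_T+2\int_s^t\kappa\,y\dd\tau\qquad(s\le t\le T).
\]
Gr\"onwall's lemma yields
\[
N_T^2\le2(1+\nu^{-1})\,e^{2\|\kappa\|_{L^1}}\big(\|u(s)\|^2+2\|f\|_{\cF(I)}N_T\big).
\]
Absorbing $N_T$ and letting $T\to\infty$ proves \eqref{eq:apriori}. By Step 1, this applies to every solution, and uniqueness follows by linearity.

\textit{Step 3: Existence.} Choose $e_1,e_2,\ldots\in V$, orthonormal in $H$, whose span is dense in $V$. Let $u_k:\overline I\to\mathrm{span}(e_1,\dots,e_k)$ solve
\[
\ip{\partial_tu_k}{e_j}+B_t(u_k,e_j)=\ip{f}{e_j},\qquad\ip{u_k(s)}{e_j}=\ip{\psi}{e_j}\qquad(1\le j\le k).
\]
This linear differential system has coefficients and right-hand side in $L^1_\loc(\overline I)$, by \eqref{eq:lot} and $m>2$. Hence it has a global, locally absolutely continuous solution. Each $u_k$ satisfies \eqref{eq:energy}, and $\|u_k(s)\|\le\|\psi\|$.

By Step 2 and \eqref{eq:embed}, a subsequence converges weakly-$*$ in $L^\infty(I;H)$ and weakly in $L^r(I;L^q_\sigma)$ to some $u\in\Sig(I)$, while the gradients converge weakly in $L^2(I;H)$. Fix $j$ and $\chi\in C_c^1([s,\infty))$. By \eqref{eq:lot} and H\"older's inequality, $\int_I\chi B_t(u,e_j)\dd t$ is the sum of a bounded linear functional of $u\in L^r(I;L^q_\sigma)$ and one of $\nabla u\in L^2(I;H)$. We may thus multiply the $j$th equation by $\chi$, integrate by parts and pass to the limit:
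\[
\int_I\big(-\chi'\ip{u}{e_j}+\chi B_t(u,e_j)\big)\dd t=\int_I\chi\ip{f}{e_j}\dd t+\chi(s)\ip{\psi}{e_j}.
\]
Taking $\chi\in\cD(I)$ shows that $\partial_tu=f-\cB u$ in $V^\star$. By Step 1, $u\in C_0(\overline I;H)$. Taking $\chi(s)=1$ and integrating by parts then gives $\ip{u(s)}{e_j}=\ip{\psi}{e_j}$ for all $j$, so $u(s)=\psi$.
\end{proof}

\subsection{The fundamental solution}

The following is the half-line form of the definition in \cite[Section 3.7]{B}.

\begin{defn}\label{def:FS}
A fundamental solution for $\partial_t+\cB$ is a uniformly bounded family $(\Gamma(t,s))_{t,s\ge0}$ of operators on $H$, vanishing for $t<s$, with the following properties for all $\psi,\tilde\psi\in\cD(\R^n)$.
\begin{enumerate}
\item The function $(t,s)\mapsto\ip{\Gamma(t,s)\psi}{\tilde\psi}$ is Borel measurable.
\item For $\varphi\in\cD((0,\infty))$, the solution $u\in\Sig((0,\infty))$ with source $\varphi(t)\psi(x)$ and initial value $0$ satisfies $\ip{u(t)}{\tilde\psi}=\int_0^\infty\varphi(s)\ip{\Gamma(t,s)\psi}{\tilde\psi}\dd s$ for almost every $t>0$.
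\end{enumerate}
Two such families are identified if they agree for almost every $(t,s)$.
\end{defn}

For $t\ge s$, let $\Gamma(t,s)\psi$ be the value at $t$ of the solution in Proposition \ref{prop:CP} with $f=0$. For $t<s$, set $\Gamma(t,s):=0$.

The adjoint form $\overline{B_t(w,v)}$ defines an operator $\cB^\star$ with coefficients $A^\star,\bar b,\bar a,\bar c$, and these satisfy the same hypotheses. We apply Proposition \ref{prop:CP} after reversing time. For each $t$ and $\tilde\psi\in H$, it provides $\tilde u\in\cW((-\infty,t))$ with
\[
\partial_\tau\tilde u=\cB^\star\tilde u,\qquad\tilde u(t)=\tilde\psi,\qquad N_{(-\infty,t)}(\tilde u)\le C\|\tilde\psi\| .
\]

\begin{prop}\label{prop:FS}
The family $\Gamma$ is the unique fundamental solution. For $t\ge s$ and $\tilde\psi\in H$, the solution $u$ in Proposition \ref{prop:CP} satisfies
\begin{equation}\label{eq:rep}
\ip{u(t)}{\tilde\psi}=\ip{\Gamma(t,s)\psi}{\tilde\psi}+\int_s^t\ip{f(\tau)}{\Gamma(t,\tau)^\star\tilde\psi}\dd\tau,
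\end{equation}
and the integral converges absolutely.
\end{prop}

\begin{proof}
Apply \eqref{eq:product} to $u$ and $\tilde u$. The two terms $B_\tau(u,\tilde u)$ cancel, which leaves
\[
\ip{u(t)}{\tilde\psi}=\ip{\psi}{\tilde u(s)}+\int_s^t\ip{f}{\tilde u}\dd\tau .
\]
The case $f=0$ shows that $\tilde u(s)=\Gamma(t,s)^\star\tilde\psi$ for every $s\le t$. This proves \eqref{eq:rep}, with absolute convergence by \eqref{eq:pairing}.

The operators $\Gamma(t,s)$ are uniformly bounded by \eqref{eq:apriori}. The continuity of $u$ and $\tilde u$ shows that $\ip{\Gamma(\max(t,s),s)\psi}{\tilde\psi}$ is continuous in $t$ and in $s$ separately, hence Borel. Multiplying by $\mathbf 1_{\{s\le t\}}$ gives property (1) of Definition \ref{def:FS}. Property (2) is a special case of \eqref{eq:rep}.

Let $\Gamma'$ be another fundamental solution, and let $\psi,\tilde\psi\in\cD(\R^n)$. The bounded Borel function $\ip{(\Gamma-\Gamma')(t,s)\psi}{\tilde\psi}$ has integral zero against $\chi(t)\varphi(s)$ for all $\chi,\varphi\in\cD((0,\infty))$. It therefore vanishes almost everywhere. Letting $\psi$ and $\tilde\psi$ range over a countable subset of $\cD(\R^n)$ that is dense in $H$, we get $\Gamma=\Gamma'$ almost everywhere.
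\end{proof}

\subsection{The Cauchy problem on \texorpdfstring{$(0,\infty)$}{the half-line}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:Young}, $f=S^\beta h$ belongs to $\cF((0,\infty))$, with norm at most $\|h\|_{L^{\rho'}((0,\infty);H)}$. Point (1) is then Proposition \ref{prop:CP} with $s=0$, and the weak form of Point (2) is Proposition \ref{prop:FS}.

If $\rho=\infty$, the function $\tau\mapsto\Gamma(t,\tau)h(\tau)$ is weakly measurable on $(0,t)$, because its inner product with $\tilde\psi$ is $\ip{h(\tau)}{\tilde u(\tau)}$. Since $H$ is separable, it is strongly measurable. Its norm is at most $C\|h(\tau)\|$, so it is Bochner integrable.
\end{proof}

\begin{rems}
\begin{enumerate}
\item Ellipticity and smallness enter only through \eqref{eq:lower}. The proof thus applies whenever $M$ and $P_{r,q}$ are finite and \eqref{eq:lower} holds for some $\nu>0$ and $\kappa\in L^1(\R)$. The constant $C$ then depends only on $\nu$ and $\|\kappa\|_{L^1}$.
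\item Propositions \ref{prop:CP} and \ref{prop:FS} allow any source in $\cF$. This space contains $-\omega^{-1}\mathrm{div}_x(\omega F)$ for $F\in L^2(I;H^n)$. By Lemmas \ref{lem:GN} and \ref{lem:Young}, it also contains $L^{r'}(I;L^{q'}_{\omega^{q'/2}})$.
\item The family $\Gamma$ is defined for all real $t$ and $s$, and it also represents solutions on the whole line. Indeed, a solution $u\in\Sig(\R)$ with source in $\cF(\R)$ lies in $C_0(\R;H)$, by Proposition \ref{prop:Lions} on two overlapping half-lines. We may then let $s\to-\infty$ in \eqref{eq:rep} with $\psi=u(s)$.
\end{enumerate}
\end{rems}

\end{document}
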